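# Observational Identifiability of Nonparametric Structural Equations with Cycles

Claude

*Autonomous unpublished manuscript*

## Abstract

We study smooth structural equations with feedback in which each mechanism is increasing in a scalar error and has no prescribed functional form. We show that the observational distribution alone determines the feedback structure of a generic model. Consider bounded variables, independent errors, and a class of directed graphs that includes all graphs without 2-cycles. Among generic models on these graphs, the distribution determines the cycles, all edges pointing into them, and the mechanisms of all nodes on them. Two such graphs generate the same distributions if and only if they have the same σ-separations and every node on a cycle has the same parents in both. When the graph is known we also treat unbounded variables and latent confounding. In particular, generic nonseparable simultaneous equations with arbitrarily dependent errors are identified by one instrument per equation.

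## 1 Introduction

### 1.1 Background and related work

For nonparametric models on directed acyclic graphs (DAGs) it is well understood what observations can reveal:

i) the constraints on the distribution are those given by d-separation;

ii) two DAGs generate the same distributions if and only if they have the same skeleton and unshielded colliders [VP90];

iii) given the DAG, a positive density determines all interventional distributions.

The arguments for all three break down for non-linear equations with cycles. Spirtes [Spi95] observed that the density then contains a Jacobian determinant that need not factorize, so that d-separation no longer implies conditional independence. Forré and Mooij [FM17] introduced σ-separation and proved the corresponding Markov property in the presence of cycles and latent variables. Their work underlies the general theory of cyclic causal models [BFPM21], a causal calculus [FM19] and discovery algorithms [MC20]. However, σ-separation does not see inside a strongly connected component. All strongly connected graphs on the same nodes are equivalent for it. This leaves two questions:

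a) Does the observational distribution of a non-linear model determine the edges inside its feedback loops?

b) Does it determine the mechanisms on these loops, and hence the effects of interventions that break them?

The positive answers known to us restrict the functional form. They concern linear Gaussian models [Ric96, GYKZ20], linear non-Gaussian models [LSRH08, DGNRW25, DASZ26], and two variables with additive Gaussian noise [MJHS11]. Conditions under which the Jacobian does factorize are given in [FM17, §3.8] and [DN26].

Question (b) is also a classical problem of econometrics. Brown [Bro83] and Roehrig [Roe88] stated identification theorems for nonseparable simultaneous equations. Benkard and Berry [BB06] found an error in the proofs and gave a counterexample. They conjectured that classical exclusion restrictions might restore some of the conclusions. Matzkin [Mat08] and Berry and Haile [BH18] then obtained identification for models in which each error enters through a residual index.

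### 1.2 Contributions of this paper

We answer both questions positively for generic smooth models. The source of the information is the determinant that destroys d-separation. The results concern *admissible* graphs (2.2.1), which include all graphs without 2-cycles.

1. **Unknown graph (4.3.4).** For bounded variables and independent errors we characterize distribution equivalence of admissible graphs. Generically, the parents and the mechanism of every node on a cycle are identified. Only the Markov equivalence of the acyclic part remains. In particular, distinct strongly connected admissible graphs are never equivalent.

2. **Known graph (4.1.2).** For bounded or unbounded variables and independent errors, a generic model on an admissible graph is the only model on that graph with its distribution. So all interventional distributions are identified.

3. **Latent confounding (4.2.1, 4.2.2).** We give a graphical condition under which an equation on a cycle is generically identified although the errors are dependent. For generic smooth systems this answers the question of [BB06] positively, without any index structure.

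4. **The meaning of d-separation (3.3.1).** In every smooth model, d-separation implies that the conditional density has finite rank. No other separation statements have this property.

Generic models form a residual set and have probability one under random series priors (3.2.2). Like faithfulness, genericity excludes accidental polynomial relations.

### 1.3 Description of the sections

In *Graph Theory* we introduce blocks, heads and admissible graphs. In *Structural Equations* we define the models and prove the central comparison result 3.5.2. It says that two representations of one generic density must agree on the direction in which the equilibrium responds to an error. In *Graphical Models* we derive the identification theorems.

The comparison adapts two classical ideas. One is to compare the tangent spaces of competing decompositions, as in Terracini's lemma. The other, going back to Hilbert, is to count Taylor coefficients in order to show that a function is not built from functions of fewer variables.

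## 2 Graph Theory

### 2.1 Blocks and Heads

Following [FM17], a HEDG is a finite directed graph with node set $V$ together with *hyperedges*, which are sets of nodes sharing a latent cause. We exclude self-loops. By a *directed graph* we mean a HEDG in which no hyperedge joins two nodes.

**Definition 2.1.1.**

1. The *family* of $v$ is $\mathrm{Fa}(v):=\{v\}\cup\mathrm{Pa}(v)$. A set is *ancestral* if it contains the parents of its nodes. The smallest ancestral set containing $R$ is $\mathrm{Anc}(R)$.
2. The *districts* of $A\subseteq V$ are the connected components of $A$ when two nodes of $A$ are joined whenever they lie in a common hyperedge.
3. A *component* is a strongly connected component. It is *cyclic* if it has at least two nodes.
4. The *families of* a component $S$ are the sets $\mathrm{Fa}(v)$, $v\in S$. Their union is the *block* $B(S)$.
5. A component $S$ is a *head* of $R\subseteq V$ if $R\subseteq B(S)$ and $R\cap S\ne\emptyset$.
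6. A component $S$ is *unconfounded with its ancestors* if no hyperedge meets both $S$ and $\mathrm{Anc}(S)\setminus S$.

**Definition 2.1.2.** The *collapsed graph* of a directed graph is the DAG obtained by ordering each component $S$ and giving each $v\in S$ as parents the set $B(S)\setminus S$ and the earlier nodes of $S$. The σ-separations of the graph are exactly the d-separations of this DAG [FM17, Cor. 2.8.4].

**Lemma 2.1.3.**

1. A set has at most one head.
2. If the same sets have a head in two directed graphs, then the graphs have the same σ-separations.

*Proof.* 1. Two heads of one set are ancestors of each other.

2. A set has a head if and only if, in the collapsed graph, it lies in the family of one of its own nodes. (These sets form the characteristic imset of [SHL10].) Applied to pairs, this determines the skeleton of the collapsed graph. Applied to unshielded triples, it determines the colliders. The claim follows from (ii) in 1.1. ∎

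### 2.2 Admissible Graphs

**Definition 2.2.1.** A directed graph is *admissible* if for every cyclic component $S$:

- (A1) the sets $\mathrm{Fa}(v)$, $v\in S$, are pairwise distinct;
- (A2) none of them equals $B(S)$.

A violation of either condition produces a 2-cycle $v\rightleftarrows w$. So every graph without 2-cycles is admissible. The supply and demand graph $z_1\to y_1\rightleftarrows y_2\leftarrow z_2$ is admissible as well.

**Definition 2.2.2.** Let $S$ be a cyclic component of a HEDG. A node $i\in S$ with family $T$ is *exposed* if:

1. $T\not\subseteq \mathrm{Fa}(l)$ for all $l\in S\setminus\{i\}$;
2. for every district $D$ of $S$ there is a set $T_0\subseteq T$ such that fewer than $|T_0|$ nodes of $D$ have a family meeting $T_0$.

Point 2 holds with $T_0=T$ if all districts of $S$ have fewer than $|T|$ nodes. In an admissible directed graph the exposed nodes of $S$ are therefore those whose family is maximal among the families of $S$.

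## 3 Structural Equations

### 3.1 Smooth Models

All variables take values in $J=[0,1]$ or in $J=\mathbb R$. Smooth means $C^\infty$, up to the boundary if $J=[0,1]$. For $A\subseteq V$ we write $D_Ah:=(\partial_jh_l)_{l,j\in A}$.

**Definition 3.1.1 (Smooth model).** A *model* on a HEDG $G$ consists of smooth functions $h_v:J^{\mathrm{Fa}(v)}\to J$ and errors $U=(U_v)_{v\in V}$ such that for every nonempty $A\subseteq V$:

1. $\det D_Ah>0$ everywhere;
2. for fixed $x_{V\setminus A}$, the map $x_A\mapsto h_A(x)$ is a bijection of $J^A$;
3. $U_A$ has a smooth positive density $q_A$, which is the product of the densities $q_D$ over the districts $D$ of $A$.

The observed vector is $X:=h^{-1}(U)$, with density $p$ and marginal densities $p_W$.

Solving $h_v(x)=u_v$ for $x_v$ gives the structural equation
$$X_v=f_v(X_{\mathrm{Pa}(v)},U_v),$$
with $f_v$ increasing in $U_v$. By point 2 the equations are uniquely solvable after every intervention. Point 3 holds, given the smooth positive densities, when the errors are functions of independent latent variables attached to the hyperedges and nodes.

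On a directed graph we normalize every error to have the law $\nu$, which is uniform if $J=[0,1]$ and standard normal if $J=\mathbb R$. This is only a reparametrization, and a model is then given by $h$ alone.

**Remark 3.1.2.**

1. For ancestral $A$, change of variables gives
$$p_A=q_A(h_A)\,\det D_Ah.\tag{1}$$
2. If a component $S$ with block $B$ is unconfounded with its ancestors, then $U_S$ is independent of $X_{B\setminus S}$, and
$$p(x_S\mid x_{B\setminus S})=q_S(h_S)\,\det D_Sh.\tag{2}$$
On a directed graph, $p$ is the product of these factors.
3. For $J=[0,1]$, given point 1 of 3.1.1, point 2 is equivalent to the boundary conditions $h_v=x_v$ for $x_v\in\{0,1\}$. Injectivity is the Gale–Nikaido theorem: a map on a rectangle whose Jacobian has positive principal minors everywhere is injective [GN65]. Surjectivity is the Poincaré–Miranda theorem.
4. Every smooth positive density on the cube that is Markov to a DAG comes from a model on that DAG. One takes for $h_v$ the conditional distribution function. So in the acyclic case the monotone errors impose no restriction.

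### 3.2 Generic Models

A *rational point* is an interior point with rational coordinates.

**Definition 3.2.1.**

1. The *local coordinates* of $h$ are the numbers $\partial^\alpha h_v(t)$, where $v\in V$, $\alpha\neq0$, and $t$ is a rational point of $J^{\mathrm{Fa}(v)}$. We call $h$, or a subfamily $h_S$, *locally generic* if its local coordinates are algebraically independent over $\mathbb Q$.
2. Let $G$ be a directed graph and $J=[0,1]$. The *marginal coordinates* of $h$ are the values $p_W(x)$ at rational points, for $W\subseteq V$. We call $h$ *generic* if every polynomial over $\mathbb Q$ in finitely many local and marginal coordinates that vanishes at $h$ vanishes at all models on $G$.

By adding small bump functions to the identity model, any finitely many local coordinates can be made to range over an open set. Hence generic models are locally generic.

For $J=[0,1]$, let $\mathcal V$ be the Fréchet space of tuples of smooth functions $b_v(x_{\mathrm{Fa}(v)})$ that vanish for $x_v\in\{0,1\}$. By 3.1.2(3), the models on $G$ form an open subset of $\mathrm{id}+\mathcal V$.

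**Lemma 3.2.2 (Generic models are typical).** Let $G$ be a directed graph and $J=[0,1]$.

1. The generic models form a dense $G_\delta$ subset of all models.
2. Let $b^1,b^2,\dots$ span a dense subspace of $\mathcal V$, and let $c_1,c_2,\dots$ be independent random variables with densities. If $h^0+\sum_nc_nb^n$ almost surely converges to a model, then this model is almost surely generic.

*Proof.* Let $Q$ be one of the countably many polynomials that do not vanish at all models. Every coordinate is continuous and affine in each $h_v$ separately, since $p_W$ is an integral of $\det D_Vh$. So $b\mapsto Q(h^0+b)$ is a nonzero continuous polynomial function on $\mathcal V$. Its zero set is closed and has empty interior, and point 1 follows from Baire's theorem.

The top-degree part of this function is nonzero on the span of $b^1,\dots,b^N$ for some $N$. Conditionally on $(c_n)_{n>N}$, the value of $Q$ is thus a nonzero polynomial in $c_1,\dots,c_N$. It vanishes with probability zero. ∎

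The same argument shows that for $J=\mathbb R$ such a random series is almost surely locally generic, where density now refers to locally uniform convergence of all derivatives. For example, one may start from a linear model and add a series with uniformly small first derivatives. Local genericity imposes no condition on the error distribution.

### 3.3 A Rank Markov Property

The following result needs no genericity. It is not used later, but it shows in the simplest way that the determinant retains the structure inside a cycle. The *rank* of a function of $(a,b)$ is the least number of products $\varphi(a)\psi(b)$ whose sum equals it almost everywhere. For a conditional density, rank one is conditional independence.

**Theorem 3.3.1.** Let $A_1,A_2,C$ be disjoint sets of nodes in a HEDG.

1. If $C$ d-separates $A_1$ from $A_2$, then in every model and for almost all $x_C$, the density $p(x_{A_1},x_{A_2}\mid x_C)$ has rank at most $\binom{|C|}{\lfloor |C|/2\rfloor}$.
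2. Otherwise there is a model with $J=\mathbb R$ in which this rank is infinite.

*Proof.* 1. Put $A:=\mathrm{Anc}(A_1\cup A_2\cup C)$. By the moralization criterion [FM17, Thm. 2.5.7], $A\setminus C$ splits into sets $A_1'\supseteq A_1$ and $A_2'\supseteq A_2$ such that for every district $D$ of $A$ the set $D\cup\mathrm{Pa}(D)$ lies in $A_1'\cup C$ or in $A_2'\cup C$. Let $K$ be the union of the districts of the first kind.

Expand the determinant in (1) along the rows $K$. A column set contributes only if it has the form $A_1'\cup C_0$ with $C_0\subseteq C$ and $|C_0|=|K|-|A_1'|$. Each term, multiplied by $q_A(h_A)$, is a function of $x_{A_1'\cup C}$ times a function of $x_{A_2'\cup C}$. This gives the bound for $p_A$. An integrable function of finite rank has a shortest representation with integrable factors, so the bound survives marginalization.

2. Represent the hyperedges by latent nodes. By completeness of d-separation for linear models on directed graphs [Spi95], some linear Gaussian model has a nonzero partial correlation between some $a\in A_1$ and $b\in A_2$ given $C$. The partial covariance is a rational function of the coefficients, so these can be taken small enough for 3.1.1 to hold. The conditional density of $(x_a,x_b)$ then has the form $\varphi(x_a)\psi(x_b)e^{\kappa x_ax_b}$ with $\kappa\neq0$, which has infinite rank. ∎

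For a directed 4-cycle, two opposite nodes are in general dependent given the other two [FM17, §3.8]. By 3.3.1 this dependence has rank at most two.

### 3.4 Response Vectors

Fix a model and a cyclic component $S$ with block $B$. We write $dh_j$ for row $j$ of $D_Sh$.

**Definition 3.4.1.** The *response vector* $\xi_i(x)\in\mathbb R^S$ of $i\in S$ is column $i$ of $(D_Sh(x))^{-1}$. We give it zero entries on $B\setminus S$ and let it act on functions by $\xi_i\psi:=\sum_j\xi_i^j\,\partial_j\psi$.

Thus $\xi_i$ is the derivative of the equilibrium with respect to $u_i$ at fixed $x_{B\setminus S}$. We have $\xi_ih_i=1$ and $\xi_ih_j=0$ for $j\in S\setminus\{i\}$.

**Lemma 3.4.2 (Span of the responses).** Let $h_S$ be locally generic, $i\in S$ and $R\subsetneq B$. Let $t$ be a rational point of $J^R$, and put $K:=\{j\in S\setminus\{i\}:\mathrm{Fa}(j)\subseteq R\}$.

1. As $y$ ranges over the interior of $J^{B\setminus R}$, the vectors $\xi_i(t,y)$ span
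$$L:=\{\xi\in\mathbb R^S: dh_j(t)\,\xi=0\text{ for all }j\in K\}.$$
2. If $y$ is rational, all entries $\xi_i^j(t,y)$, $j\in S$, are nonzero.
3. If $R=\mathrm{Fa}(i)$, the projection of $L$ to $\mathbb R^{R\cap S}$ has dimension at least two.

*Proof.* Consider $S\times S$ matrices $M$ with $M_{jm}=0$ unless $m\in\mathrm{Fa}(j)$. Let $c(M)$ be the vector of cofactors of row $i$. It spans the kernel of the other rows when these are independent, and $c(D_Sh)$ is a positive multiple of $\xi_i$.

Let $M^0$ have diagonal entries $1$ and all other permitted entries $-\varepsilon$, for small $\varepsilon>0$. Since $S$ is strongly connected, the geometric series shows that $\xi^0:=(M^0)^{-1}e_i$ has only positive entries. So every entry of $c(M)$ is a nonzero integer polynomial in the entries of $M$. Local genericity gives point 2.

Let $L^0$ be the common kernel of the rows $K$ of $M^0$. Its dimension is $n:=|S|-|K|$. Every $\xi\in L^0$ near $\xi^0$ is annihilated by all rows other than $i$ after a small change of the diagonal entries in the rows outside $K\cup\{i\}$. Hence there are matrices $M^1,\dots,M^n$ that share their rows $K$ and have independent vectors $c(M^a)$. So some $n\times n$ minor of $(c(M^1),\dots,c(M^n))$ is a nonzero integer polynomial in the entries of the shared rows and of the $n$ copies of the rows outside $K\cup\{i\}$.

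Choose rational points $y_1,\dots,y_n$, any two of which differ in every coordinate, and substitute $M^a=D_Sh(t,y_a)$. Each family $\mathrm{Fa}(j)$ with $j\notin K\cup\{i\}$ contains a node outside $R$. The variables of the polynomial therefore become distinct local coordinates, and the minor does not vanish. So the vectors $\xi_i(t,y_a)$ are independent. They lie in $L$, which has dimension $n$. This proves point 1.

For point 3, the rows $dh_j(t)$, $j\in K$, are independent and supported in $R\cap S$. So the projection has dimension $|R\cap S|-|K|$, where $K\subseteq(R\cap S)\setminus\{i\}$. If this dimension were one, every node of $R\cap S$ would have its family in $R$. Strong connectivity would give $R\cap S=S$ and then $R=B$, which was excluded. ∎

### 3.5 Comparing Two Representations

We consider two models on HEDGs $G$ and $\tilde G$, and mark all objects of the second by a tilde. Throughout this subsection we assume:

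1. $S$ and $\tilde S$ are cyclic components with the same block $B$.
2. There are smooth positive functions $\rho,\tilde\rho$ such that on $J^B$
$$P:=\rho(x_{B\setminus S})\,q_S(h_S)\det D_Sh=\tilde\rho(x_{B\setminus\tilde S})\,\tilde q_{\tilde S}(\tilde h_{\tilde S})\det D_{\tilde S}\tilde h.\tag{3}$$
3. $i\in S$ and $k\in\tilde S$ are exposed and have the same family $T\ne B$.
4. $h_S$ is locally generic. Nothing of this kind is assumed about $\tilde h$.

Suppose the models have the same distribution and both components are unconfounded with their ancestors. Then (3) follows from (2) in two cases. If $S=\tilde S$, take $\rho=\tilde\rho=1$. If $J=[0,1]$, take the marginal densities, so that $P=p_B$.

Fix a rational point $t\in J^T$. For interior $y\in J^{B\setminus T}$ define linear forms in variables $\eta=(\eta_j)_{j\in T}$ by
$$\ell_y:=\sum_{j\in T}\xi_i^j(t,y)\,\eta_j,\qquad \tilde\ell_y:=\sum_{j\in T}\tilde\xi_k^j(t,y)\,\eta_j.$$

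**Lemma 3.5.1.** For all $y_1,y_2$ we have $\ell_{y_1}\tilde\ell_{y_2}=\ell_{y_2}\tilde\ell_{y_1}$.

*Proof.* Put $d:=|T|$. Let $\mathcal O:=\mathbb R[[z_j:j\in T]]$, with maximal ideal $\mathfrak m$. For $a=1,2$, let $[\psi]_a\in\mathcal O$ be the Taylor series of $z\mapsto\psi(t+z,y_a)$ at $0$.

Call a subspace of $\mathcal O$ *thin* if it is a finite sum of spaces $g\cdot\mathbb R[[w_1,\dots,w_e]]$, where $g\in\mathcal O$, $w_1,\dots,w_e\in\mathfrak m$ and $e<d$. The image of a thin space in $\mathcal O/\mathfrak m^{r+1}$ has dimension $O(r^{d-1})$ as $r\to\infty$.

*Step 1: differentiating (3).* Let $\delta:\mathbb R\to\mathbb R$ be a derivation of the field $\mathbb R$, that is, an additive map satisfying the Leibniz rule. Applied coefficientwise, it is a derivation of $\mathcal O$ that commutes with each $\partial_j$. Jacobi's formula gives
$$\frac{\delta[P]_a}{[P]_a}=\frac{\delta[\rho]_a}{[\rho]_a}+\sum_{D}\frac{\delta[q_D(h_D)]_a}{[q_D(h_D)]_a}+\sum_{l,j\in S}[\xi_l^j]_a\;\delta[\partial_jh_l]_a,$$
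where $D$ runs over the districts of $S$.

Put $w_l:=[h_l]_a-h_l(t,y_a)\in\mathfrak m$, and let $Q_D$ be the Taylor series of $q_D$ at $h_D(t,y_a)$. Then $[q_D(h_D)]_a=Q_D(w_D)$, and
$$\delta\big(Q_D(w_D)\big)=(\delta Q_D)(w_D)+\sum_{l\in D}(\partial_lQ_D)(w_D)\,\delta w_l .$$
The series $w_i$ does not depend on $a$. Put $f:=\delta w_i\in\mathfrak m$. The terms containing $\delta w_i$ or $\delta[\partial_jh_i]_a$ add up to
$$\Lambda_af:=\sum_{j\in T}[\xi_i^j]_a\,\partial_jf+g_af,$$
with a series $g_a$ that does not depend on $\delta$. Every other term lies in a thin space that does not depend on $\delta$:

- $\delta[\rho]_a$ does not involve $z_i$.
- For $l\ne i$, the series $\delta w_l$ and $\delta[\partial_jh_l]_a$ involve only the variables in $T\cap\mathrm{Fa}(l)$. This is a proper subset of $T$ by 2.2.2(1).
- With $T_0$ as in 2.2.2(2), $(\delta Q_D)(w_D)$ is a series in the $d-|T_0|$ variables $z_{T\setminus T_0}$ and in fewer than $|T_0|$ of the $w_l$.

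The same computation applies to the right side of (3). Write $\Lambda=(\Lambda_1,\Lambda_2)$, and define $\tilde\Lambda$ likewise. We obtain a thin space $\mathcal T$ such that, for every $\delta$,
$$\Lambda(\delta w_i)\in\tilde\Lambda\mathfrak m+\mathcal T^2,$$
where $\mathcal T^2=\mathcal T\times\mathcal T$.

*Step 2: using genericity.* The coefficients of $w_i$ are algebraically independent over $\mathbb Q$. In characteristic zero, a derivation can be prescribed freely on a transcendence basis and extends to the whole field [Lan02, Ch. VIII, §5]. So every $f\in\mathfrak m$ equals $\delta w_i$ for some $\delta$, and
$$\Lambda\mathfrak m+\tilde\Lambda\mathfrak m\subseteq\tilde\Lambda\mathfrak m+\mathcal T^2.\tag{4}$$
Modulo $\mathfrak m^{r+1}$, the pair $\tilde\Lambda f$ depends only on $f$ modulo $\mathfrak m^{r+2}$. So the image of the right side of (4) in $(\mathcal O/\mathfrak m^{r+1})^2$ has dimension at most $\binom{r+d}{d}+O(r^{d-1})$.

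*Step 3: counting.* Suppose $\ell_{y_1}\tilde\ell_{y_2}\neq\ell_{y_2}\tilde\ell_{y_1}$. If $f,\tilde f$ are homogeneous of degree $s+1$, then $\Lambda f+\tilde\Lambda\tilde f$ has no terms of degree below $s$. Its part of degree $s$ is
$$\big(\ell_{y_a}(\partial)f+\tilde\ell_{y_a}(\partial)\tilde f\big)_{a=1,2}.$$
Under the pairing $\langle u,f\rangle=u(\partial)f$ of homogeneous polynomials, the transpose of this linear map is
$$(u_1,u_2)\mapsto(\ell_{y_1}u_1+\ell_{y_2}u_2,\ \tilde\ell_{y_1}u_1+\tilde\ell_{y_2}u_2).$$
The transpose is injective, because its determinant is a nonzero polynomial. So the map is onto the pairs of homogeneous polynomials of degree $s$, for every $s$.

It follows that the left side of (4) maps onto $(\mathcal O/\mathfrak m^{r+1})^2$, which has dimension $2\binom{r+d}{d}$. For large $r$ this contradicts Step 2. ∎

**Theorem 3.5.2.** Under assumptions 1–4 above:

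1. $T\cap S\subseteq\tilde S$.
2. If $S=\tilde S$, then $\xi_j\tilde h_l=0$ on $J^B$ for all $j,l\in S$ with $\widetilde{\mathrm{Fa}}(l)\subseteq T$ and $\mathrm{Fa}(j)\not\subseteq\widetilde{\mathrm{Fa}}(l)$.

*Proof.* By 3.4.2(1) and (3) there are $y_1,y_2$ such that $\ell_{y_1}$ and $\ell_{y_2}$ are linearly independent. By 3.5.1 and unique factorization, $\tilde\ell_{y_1}=c\,\ell_{y_1}$ for some $c=c(t)\in\mathbb R$. Applying 3.5.1 to $y_1$ and an arbitrary $y$ gives $\tilde\ell_y=c\,\ell_y$. We have $c\neq0$, since $\tilde\xi_k\tilde h_k=1$. Thus
$$\tilde\xi_k^j(t,y)=c(t)\,\xi_i^j(t,y)\qquad\text{for all }j\in T\text{ and all }y.\tag{5}$$
Together with 3.4.2(2), this proves point 1.

Now let $S=\tilde S$ and $R:=\widetilde{\mathrm{Fa}}(l)\subseteq T$. Suppose first that $l\ne k$. Then $\tilde\xi_k\tilde h_l=0$. By (5), $\xi_i\tilde h_l=0$ whenever $x_T$ is rational, and hence everywhere. At a rational point of $J^R$, the row $d\tilde h_l$ therefore annihilates the space $L$ of 3.4.2. So it is a linear combination of rows $dh_m$ with $\mathrm{Fa}(m)\subseteq R$.

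If $l=k$, then $R=T$, and by (5) the row $d\tilde h_k(t)-c^{-1}dh_i(t)$ annihilates all $\xi_i(t,y)$. Again $d\tilde h_k(t)$ is a combination of rows $dh_m(t)$ with $\mathrm{Fa}(m)\subseteq R$.

In both cases $\xi_j\tilde h_l=0$ for $\mathrm{Fa}(j)\not\subseteq R$ whenever $x_R$ is rational. By continuity this holds everywhere. ∎

## 4 Graphical Models

### 4.1 Identifiability for a Known Directed Graph

Let $\tau$ be the reflection of $J$ that preserves $\nu$. So $\tau(u)=1-u$ on $[0,1]$, and $\tau(u)=-u$ on $\mathbb R$.

**Lemma 4.1.1.** Let $h,\tilde h$ be models with the same distribution on admissible directed graphs $G,\tilde G$. Let $S$ be a cyclic component of both, with the same maximal families, and let $h_S$ be locally generic.

1. There is a permutation $\pi$ of $S$ with $\mathrm{Fa}(\pi l)\subseteq\widetilde{\mathrm{Fa}}(l)$ for all $l\in S$.
2. If all these inclusions are equalities, then for each $l\in S$ we have $\tilde h_l=h_{\pi l}$ or $\tilde h_l=\tau\circ h_{\pi l}$.

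*Proof.* The two blocks agree, because they are the unions of the maximal families. Fix $x_{B\setminus S}$ and put $\varphi:=\tilde h_S\circ h_S^{-1}$. By (2), $\varphi$ is a diffeomorphism of $J^S$ that preserves $\nu^{\otimes S}$. Its partial derivatives are $\partial\varphi_l/\partial u_j=\xi_j\tilde h_l$.

Every $\widetilde{\mathrm{Fa}}(l)$ lies in a common maximal family $T$, and $T\neq B$ by (A2). So 3.5.2(2) shows that $\partial\varphi_l/\partial u_j$ vanishes unless $\mathrm{Fa}(j)\subseteq\widetilde{\mathrm{Fa}}(l)$. A nonzero term of the Jacobian determinant of $\varphi$ gives $\pi$.

Suppose the inclusions are equalities. Put $\psi_j:=\varphi_{\pi^{-1}j}$, and order $S$ by the size of $\mathrm{Fa}(j)$. By (A1), $\psi_j$ depends only on $u_j$ and earlier coordinates. Hence $\partial\psi_j/\partial u_j$ never vanishes.

Assume inductively that $\psi_m$ equals $u_m$ or $\tau(u_m)$ for all earlier $m$. Then, under $\nu^{\otimes S}$, the variable $\psi_j$ has law $\nu$ and is independent of the earlier coordinates. For almost every value of these, and so by continuity for every value, $u_j\mapsto\psi_j$ is a strictly monotone map preserving $\nu$. It is therefore the identity or $\tau$. The choice is given by the sign of $\partial\psi_j/\partial u_j$, which is constant in $u$ and in $x_{B\setminus S}$. ∎

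**Theorem 4.1.2.** Let $G$ be an admissible directed graph, and let $J=[0,1]$ or $J=\mathbb R$. A locally generic model on $G$ is the only model on $G$ with its observational distribution. In particular, this distribution determines all interventional distributions.

*Proof.* Let $\tilde h$ be a model on $G$ with the same distribution as $h$. For a cyclic component apply 4.1.1. The total size of the families is the same on both sides, so the inclusions are equalities. By (A1), $\pi$ is the identity. Both $h_l$ and $\tilde h_l$ increase in $x_l$, so they are equal.

For a component $\{v\}$, both $h_v$ and $\tilde h_v$ are the unique increasing map that sends the conditional law of $X_v$ given its parents to $\nu$. ∎

**Remark 4.1.3.** Condition (A1) is necessary. Let $J=[0,1]$ and $\mathrm{Fa}(v)=\mathrm{Fa}(w)$ with $v\ne w$. Compose $(h_v,h_w)$ with an area-preserving diffeomorphism of the square that is $C^1$-close to the identity and equals it near the boundary. This gives a different model on $G$ with the same density. So no model on such a graph is identified.

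### 4.2 Identifiability under Latent Confounding

**Theorem 4.2.1.** Let $G$ be a HEDG, and let $S$ be a cyclic component that is unconfounded with its ancestors. Let $i\in S$ be exposed, and suppose $\mathrm{Fa}(i)$ contains no other family of $S$. Consider two models on $G$ with the same distribution and arbitrary error densities, and let $h_S$ be locally generic. Then $\tilde h_i=\varphi\circ h_i$ for an increasing bijection $\varphi$ of $J$.

In words, the structural equation of $i$ is identified up to a relabelling of its error.

*Proof.* The assumptions give $\mathrm{Fa}(i)\ne B$. By 3.5.2(2) with $k=l=i$, we have $\xi_j\tilde h_i=0$ for all $j\in S\setminus\{i\}$. So for fixed $z=x_{B\setminus S}$, the function $\tilde h_i\circ h_S^{-1}$ depends only on $u_i$. Hence $\tilde h_i=\varphi_z\circ h_i$, and $\varphi_z$ is an increasing bijection by 3.1.1.

Both $h_i(X)$ and $\tilde h_i(X)$ are independent of $X_{B\setminus S}$. So for almost every $z$, and by continuity for every $z$, the map $\varphi_z$ sends the law of $U_i$ to the law of $\tilde U_i$. There is only one such increasing map. ∎

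**Corollary 4.2.2 (Simultaneous equations).** Let $m\geq2$, and consider smooth models of the form
$$Y_v=f_v\big((Y_w)_{w\ne v},\,Z_v,\,U_v\big),\qquad v=1,\dots,m.$$
Here $U$ is independent of $Z$, and the joint densities of $U$ and of $Z$ are smooth, positive and otherwise unknown. If the inverse equations $(h_v)$ are locally generic, then the distribution of $(Y,Z)$ determines all $f_v$ and the joint law of $U$, up to increasing transformations of the individual errors. It therefore determines the distribution of $Y$ under every intervention.

*Proof.* Use one hyperedge for the $Y_v$ and one for the $Z_v$. The $Y_v$ form a cyclic component that is unconfounded with its ancestors. Their families are pairwise incomparable and have $m+1$ nodes, whereas the only district has $m$ nodes. So 4.2.1 applies to every $Y_v$. Finally, the errors are recovered as $U_v=h_v(Y,Z_v)$. ∎

### 4.3 Distribution Equivalence of Directed Graphs

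In this subsection $J=[0,1]$, and $G,\tilde G$ are directed graphs on the same nodes. The errors are uniform, so (1) reads $p_A=\det D_Ah$.

**Definition 4.3.1.** Let $\mathcal M(G)$ be the set of distributions of models on $G$. We write $G\preceq\tilde G$ if the distribution of some generic model on $G$ belongs to $\mathcal M(\tilde G)$.

If $G\preceq\tilde G$, then by genericity every polynomial identity over $\mathbb Q$ among marginal coordinates that holds on $\mathcal M(\tilde G)$ also holds on $\mathcal M(G)$.

**Lemma 4.3.2.** Let $G\preceq\tilde G$.

1. If $v\in R\subseteq\mathrm{Fa}(v)$, then $R$ has a head in $\tilde G$ and lies in one of the families of that head.
2. For every cyclic component $S$ of $G$, the block $B(S)$ has a head in $\tilde G$.

*Proof.* 1. Let $W$ be the set of ancestors of $R$ in $\tilde G$. Suppose that $R\not\subseteq\widetilde{\mathrm{Fa}}(k)$ for all $k\in W$. Fix a rational $x_{W\setminus R}$, and let $x_R$ range over a rational grid with $N>|V|^2$ values per coordinate.

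On $\mathcal M(\tilde G)$, the $N^{|R|}$ resulting values of $p_W=\det D_W\tilde h$ are fixed integer polynomials in at most $|V|^2N^{|R|-1}<N^{|R|}$ numbers. So they satisfy a nonzero polynomial identity over $\mathbb Q$, which must also hold on $\mathcal M(G)$.

But $G$ has the models with $h_v=x_v+b(x_R)$, where $b$ is small and supported in the interior, and with $h_w=x_w$ for $w\neq v$. For these $p_W=1+\partial_vb$, and the grid values fill an open set. This is a contradiction.

So $R\subseteq\widetilde{\mathrm{Fa}}(k)$ for some $k\in W$. Since $k$ is an ancestor of a node of its own family that lies in $R$, the component of $k$ meets $R$. It is thus the head of $R$.

2. Put $B:=B(S)$, and let $W$ be the set of ancestors of $B$ in $\tilde G$. Choose a component $\tilde S\subseteq W$ of $\tilde G$ with no children in $W\setminus\tilde S$. It contains a node $v\in B$. Suppose there is a node $w\in B\setminus\tilde B(\tilde S)$.

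On $\mathcal M(\tilde G)$ we have $p_W=p_{W\setminus\tilde S}\cdot\det D_{\tilde S}\tilde h$. The first factor does not depend on $x_v$, and the second does not depend on $x_w$. Fix two rational values for each of $x_v$ and $x_w$, and one for each other coordinate. The four values $P_{ab}$ of $p_W$ then satisfy
$$P_{00}P_{11}=P_{01}P_{10}.\tag{6}$$
So (6) also holds on $\mathcal M(G)$.

Take the models on $G$ with $h_l=x_l$ for $l\notin S$. For these $p_W=\det D_Sh$. Their local coordinates can be varied freely, so (6) is an identity between polynomials in those coordinates.

The polynomial $P_{00}$ is irreducible, by an argument of Frobenius. It is homogeneous of degree one in each row and in each column. So in any factorization each row and each column occurs in only one factor. Every permitted entry occurs in $P_{00}$, because every edge of $S$ lies on a cycle. Hence row $j$ and column $m$ occur in the same factor whenever $m\in\mathrm{Fa}(j)$. Since $S$ is connected, the other factor is constant.

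Thus $P_{00}$ divides $P_{10}$ or $P_{01}$. But $v$ lies in some family $\mathrm{Fa}(j)$ of $S$, and the diagonal entry of row $j$ in $P_{00}$ is a variable that does not occur in $P_{10}$. In the same way, $w$ gives a variable of $P_{00}$ that does not occur in $P_{01}$. This contradiction shows that $B\subseteq\tilde B(\tilde S)$. ∎

**Lemma 4.3.3.** Let $G,\tilde G$ be admissible with $G\preceq\tilde G\preceq G$. Then they have the same cyclic components, and each of these has the same maximal families in both graphs.

*Proof.* Suppose not. Among the cyclic components of either graph for which the claim fails, choose one whose block is largest. By symmetry it is a component $S$ of $G$. Put $B:=B(S)$. By 4.3.2(2), $B$ has a head $\tilde S$ in $\tilde G$.

*The head is cyclic.* If $\tilde S=\{k\}$, then $k\in B\subseteq\widetilde{\mathrm{Fa}}(k)$. By 4.3.2(1) with the graphs exchanged, $B$ lies in a family of its head in $G$. That head is $S$, so this contradicts (A2).

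*The blocks agree.* If $\tilde B(\tilde S)$ were larger than $B$, then by the choice of $S$ it would be the block of $\tilde S$ in $G$ as well, with $\tilde S$ a component of $G$. Then $S$ and $\tilde S$ would be different heads of $B$ in $G$, contradicting 2.1.3(1). So $\tilde B(\tilde S)=B$.

*Maximal families that meet both components agree.* Let $T=\mathrm{Fa}(i)$ be a maximal family of $S$ that meets $\tilde S$. Its head in $\tilde G$ is $\tilde S$. So by 4.3.2(1), $T\subseteq\widetilde{\mathrm{Fa}}(k)$ for some $k\in\tilde S$.

Any such set $\widetilde{\mathrm{Fa}}(k)$ has head $S$ in $G$. By 4.3.2(1) again, it lies in a family of $S$, and hence equals $T$. So $T$ is a maximal family of $\tilde S$, and both $i$ and $k$ are exposed. Also $T\ne B$ by (A2).

Apply 3.5.2(1) to a generic model on $G$ and a model on $\tilde G$ with the same distribution. Then apply it with the graphs exchanged. This gives
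$$T\cap S=T\cap\tilde S.\tag{7}$$

*The components agree.* The maximal families of $S$ cover $B$, so one of them meets $\tilde S$. By (7), $S\cap\tilde S\neq\emptyset$. Let $v\in S\cap\tilde S$, and let $w\in S$ be a child of $v$ in $G$. A maximal family containing $\mathrm{Fa}(w)$ contains $v$, so it meets $\tilde S$. Then (7) gives $w\in\tilde S$. By strong connectivity $S\subseteq\tilde S$, and by symmetry $S=\tilde S$.

Now every maximal family of either component meets both, so the maximal families agree. This contradicts the choice of $S$. ∎

**Theorem 4.3.4 (Main theorem).** For admissible directed graphs $G,\tilde G$ on the same nodes, the following are equivalent:

1. $\mathcal M(G)=\mathcal M(\tilde G)$.
2. $G\preceq\tilde G\preceq G$.
3. $G$ and $\tilde G$ have the same σ-separations, and every node that lies on a cycle of either graph has the same parents in both.

In this case, if a generic model $h$ on $G$ and an arbitrary model $\tilde h$ on $\tilde G$ have the same distribution, then $\tilde h_v=h_v$ for every node $v$ on a cycle.

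Point 2 holds in particular whenever a generic model on $G$ and a generic model on $\tilde G$ have the same distribution.

*Proof.* "1 ⇒ 2": Generic models exist by 3.2.2.

"2 ⇒ 3": By 4.3.3 the graphs have the same cyclic components, with the same blocks and maximal families. Let $S$ be one of them. Let $h$ be generic on $G$, and let $\tilde h$ be a model on $\tilde G$ with the same distribution. By 4.1.1(1),
$$\sum_{l\in S}|\mathrm{Fa}(l)|\le\sum_{l\in S}|\widetilde{\mathrm{Fa}}(l)|.$$
The reverse inequality follows in the same way from $\tilde G\preceq G$. So 4.1.1(2) applies, and $\tilde h_l$ equals $h_{\pi l}$ or $1-h_{\pi l}$.

If $\pi l\ne l$, then $\tilde h_l$ is constant on the face $x_{\pi l}=0$. This contradicts $\partial_l\tilde h_l>0$. So $\pi$ is the identity and $\mathrm{Fa}(l)=\widetilde{\mathrm{Fa}}(l)$. Monotonicity gives $\tilde h_l=h_l$, which also proves the statement about the mechanisms.

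It remains to compare the σ-separations. Let $R$ have a head in one of the graphs. If that head is cyclic, it is a head of $R$ in the other graph too. If it is a single node, then $R$ has a head in the other graph by 4.3.2(1). Now apply 2.1.3(2).

"3 ⇒ 1": The graphs have the same cycles, and hence the same cyclic components with the same families. Let $p$ be the density of a model $h$ on $G$. By (2), $p$ factorizes according to the collapsed graph of $G$. The two collapsed graphs are Markov equivalent, so $p$ also factorizes according to that of $\tilde G$:
$$p(x)=\prod_{\tilde S}p(x_{\tilde S}\mid x_{\tilde B(\tilde S)\setminus\tilde S}),$$
with the product over the components of $\tilde G$.

On the cyclic components put $\tilde h_v:=h_v$. For every other node, let $\tilde h_v$ be the conditional distribution function of $X_v$ given its parents in $\tilde G$. The Jacobian of $\tilde h$ is block triangular. So its principal minors are positive, and by (2) its determinant is $p$. The boundary conditions of 3.1.2(3) hold. Hence $\tilde h$ is a model on $\tilde G$ with density $p$. The reverse inclusion follows by symmetry. ∎

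**Corollary 4.3.5.** Let a generic model on a strongly connected admissible graph have the same distribution as a generic model on any admissible graph. Then the two graphs are equal, the two models are equal, and all their interventional distributions agree.

*Proof.* Apart from the trivial case of a single node, every node lies on a cycle. Apply 4.3.4. ∎

## 5 Discussion

For DAGs, Theorem 4.3.4 reduces to the Verma–Pearl characterization. With cycles, it shows that the distribution of a generic smooth model contains much more than its conditional independences. On admissible graphs the mechanisms on cycles are identified, while acyclic edges remain subject to Markov equivalence.

The results have the following limits:

1. They are generic statements and rely on smooth mechanisms with scalar monotone errors. They make no claim about special families such as linear Gaussian models.
2. The theorem for unknown graphs assumes bounded variables and independent errors. Bounded ranges are used to control the marginal densities and to exclude the permutation $\pi$ of 4.1.1. On $\mathbb R$ such permutations occur for linear models, as reversals of cycles [LSRH08].
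3. We have not decided what happens when (A2) fails. The smallest case that satisfies (A1) is $z\to x\rightleftarrows y$, which is an instrumental quantile model of the kind studied in [CH05].
4. The proofs provide no estimator and no stability bound.

Future work might address these points, extend 4.3.4 to unknown hyperedges, and develop tests of the rank constraints 3.3.1 for causal discovery.
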